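\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}

\title[The independence complex of a ternary graph]{A short proof that the independence complex of a ternary graph is contractible or a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that if no induced cycle of a graph has length divisible by $3$, then its independence complex has the homotopy type of a point or of a sphere.
We give a short self-contained proof.
The mod $2$ cohomology of a minimal counterexample has exactly three nonzero elements, and they color its vertices in a natural way.
A parity count shows that every vertex has neighbors of both other colors, which forces a forbidden cycle.
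The theorems of Chudnovsky, Scott, Seymour and Spirkl and of Zhang and Wu are not used, and both follow.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple.
The independent sets of a graph $G$ form a simplicial complex $I(G)$, called its {\em independence complex}.
For the graph with no vertices this complex is $\{\emptyset\}$, which we regard as the sphere $S^{-1}$.
We call $G$ {\em ternary} when none of its induced cycles has length divisible by $3$.

Our purpose is to give a short proof of the following theorem of Kim.

\begin{theorem}[\cite{Kim}]\label{main}
A graph $G$ is ternary if and only if, for each induced subgraph $G'$ of $G$, the complex $I(G')$ is contractible or homotopy equivalent to a sphere.
\end{theorem}

The ``if'' part is easy, since $I(C_{3k}) \simeq S^{k-1}\vee S^{k-1}$ for all $k\geq 1$ by a computation of Kozlov \cite[Proposition 5.2]{Koz}.
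It can also be checked directly.
Let $f(G)=\sum_{A\in I(G)}(-1)^{|A|}$, so that $|f(G)|\le 1$ whenever $I(G)$ is contractible or homotopy equivalent to a sphere.
The values $p_n$ of $f$ on the $n$-vertex paths satisfy $p_0=1$, $p_1=0$ and $p_n=p_{n-1}-p_{n-2}$.
Hence $p_2=-1$ and $p_{n+3}=-p_n$, and so $f(C_{3k})=p_{3k-1}-p_{3k-3}=\pm2$.

The ``only if'' part goes back to two conjectures of Kalai and Meshulam \cite{KM} on ternary graphs $G$.
The first, that $|f(G)|\leq 1$, was proved by Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}.
The second, that the reduced Betti numbers of $I(G)$ have sum at most $1$, was proved by Zhang and Wu \cite{ZW}.
Theorem~\ref{main} implies both.
It was conjectured by Engstr\"om \cite{Eng}, who used work of Gauthier \cite{Gau} to settle the case in which no cycle, induced or not, has length divisible by $3$.

Kim's proof relies on \cite{CSSS} to bound the Betti numbers.
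The argument of Zhang and Wu gives this bound independently, and the shortest earlier proof of Theorem~\ref{main} that we know consists of their argument followed by Kim's.
Zhang and Wu consider a minimal counterexample and the subgraphs $G-N[X]-Y$.
They first show that its homology lies in one degree, by determining the homology of these subgraphs for all $X$ and $Y$ inside a certain set of vertices.
They then take an auxiliary graph modeled on one in \cite{CSSS}, prove that its components are cliques, repeat the computation inside each component, and show that there are exactly three components.
Kim passes from Betti numbers to homotopy types by analyzing a second minimal counterexample.

We keep the plan of Zhang and Wu, which is to find a proper $3$-coloring of a minimal counterexample in which every vertex has neighbors of both other colors.
We also keep their notation $(X|Y)$.
The new idea is to let the color of a vertex be a {\em cohomology class}.
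Over $\F_2$ the classes form a plane, so there are three colors for the simple reason that $\F_2^2$ has three nonzero elements.
No auxiliary graph is needed, and the two computations above are replaced by lifting one class and counting modulo $2$.
The argument applies directly to a minimal counterexample to the homotopy statement, so there is no second stage.

Section~\ref{sec:prelim} recalls two standard tools, and Section~\ref{sec:main} contains the proof.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a graph on $V$.
We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[X]$ for the set of vertices that lie in $X$ or have a neighbor in $X$.
Braces around singletons are omitted, and $X+w$ means $X\cup\{w\}$.
For the topological background, see \cite{Hat}.

\subsection{An exact sequence}

For disjoint $X,Y\subseteq V$, let $C(X|Y)$ be the $\F_2$-vector space whose basis consists of the independent sets $A$ with $X\subseteq A\subseteq V\setminus Y$.
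Give $A$ degree $|A|$, and let $\delta A$ be the sum of the basis elements obtained by adding one vertex to $A$.
Then $\delta^2=0$, and we write $H(X|Y)=\bigoplus_i H^i(X|Y)$ for the cohomology of this cochain complex.
Since $\dim C(X|Y)=\dim H(X|Y)+2\operatorname{rank}\delta$, we have
\begin{equation}\label{parity}
\dim C(X|Y)\equiv \dim H(X|Y) \pmod 2.
\end{equation}

If $X$ is not independent, then $C(X|Y)=0$.
Otherwise $A\mapsto A\setminus X$ identifies $C(X|Y)$, up to a shift in degree, with the augmented cochain complex of $I(G-N[X]-Y)$.
Thus
\begin{equation}\label{shift}
H^i(X|Y)\cong \tilde H^{\,i-|X|-1}\bigl(I(G-N[X]-Y);\F_2\bigr).
\end{equation}

Shrinking $X$ gives an {\em inclusion} of cochain complexes.
Enlarging $Y$ gives a {\em restriction}, which sends the sets meeting the enlarged $Y$ to $0$ and fixes the other sets.
Inclusions commute with restrictions.
All degree-preserving maps between the spaces $H(X|Y)$ below are induced by these two kinds of maps.
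For $w\notin X\cup Y$, the sequence $0\to C(X+w|Y)\to C(X|Y)\to C(X|Y+w)\to 0$ is exact, and it yields the long exact sequence
\begin{equation}\label{les}
\cdots\to H^{i-1}(X|Y+w)\to H^i(X+w|Y)\to H^i(X|Y)\to H^i(X|Y+w)\to\cdots.
\end{equation}

\subsection{Homotopy types}

The next lemma is well known (see, for example, \cite{Eng}), and it is all the homotopy theory that we need.
Here $\Sigma$ denotes suspension, with $\Sigma S^{-1}=S^0$.

\begin{lemma}\label{glue}
Let $v\in V$, and put $D=I(G-v)$ and $L=I(G-N[v])$.
If $L$ is contractible, then $I(G)\simeq D$.
If $D$ is contractible, then $I(G)\simeq\Sigma L$.
\end{lemma}

\begin{proof}
The complex $I(G)$ is the union of $D$ and the cone $v*L$, which meet in $L$.
If $L$ is contractible, then $v*L$ deformation retracts onto $L$, and so $I(G)$ deformation retracts onto $D$.
If $D$ is contractible, then $I(G)\simeq I(G)/D\cong\Sigma L$.
\end{proof}

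\section{Proof of Theorem~\ref{main}}\label{sec:main}

It remains to prove the following statement, because induced subgraphs of ternary graphs are ternary.

\begin{theorem}\label{main2}
The independence complex of a ternary graph is contractible or homotopy equivalent to a sphere.
\end{theorem}

Suppose not, and let $G$ be a counterexample whose vertex set $V$ is as small as possible.
Then $V\neq\emptyset$, and $G$ has no isolated vertex, since otherwise $I(G)$ is a cone.
By minimality and \eqref{shift},
\begin{equation}\label{small}
\dim H(X|Y)\leq 1\qquad\text{whenever } X\cup Y\neq\emptyset.
\end{equation}
As in \cite{Kim}, neither $I(G-v)$ nor $I(G-N[v])$ is contractible for any $v\in V$, for otherwise Lemma~\ref{glue} and minimality would show that $G$ is not a counterexample.
So both are homotopy equivalent to spheres, and
\begin{equation}\label{one}
\dim H(v|\emptyset)=\dim H(\emptyset|v)=1\qquad\text{for all } v\in V.
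\end{equation}

Put $H=H(\emptyset|\emptyset)$.
Define the {\em color} $c(v)\in H$ of a vertex $v$ to be the image of the nonzero element of $H(v|\emptyset)$.
It is a homogeneous class.
By \eqref{les}, the sequence $H(v|\emptyset)\to H\to H(\emptyset|v)$ is exact.
Hence $\dim H\leq 2$, and $c(v)$ restricts to $0$ in $H(\emptyset|v)$.

The proof rests on two lemmas.
The first is the dimension count behind \cite[Lemma 3.1]{ZW}, stated for classes, and it shows that $c$ is a proper $3$-coloring.

\begin{lemma}\label{span}
If $v\in V$ and $\emptyset\neq Y\subseteq N(v)$, then the restriction of $c(v)$ spans $H(\emptyset|Y)$.
Consequently $\dim H=2$, all colors are nonzero, and adjacent vertices have different colors.
\end{lemma}

\begin{proof}
An independent set containing $v$ avoids $Y$, so $C(v|Y)=C(v|\emptyset)$.
The image of $H(v|Y)\to H(\emptyset|Y)$ is therefore spanned by the restriction of $c(v)$.
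If this restriction is nonzero, then it spans $H(\emptyset|Y)$ by \eqref{small}.
If it is zero, then \eqref{les} gives an exact sequence
\[
0\to H(\emptyset|Y)\to H(\emptyset|Y+v)\to H(v|\emptyset)\to 0,
\]
and $H(\emptyset|Y)=0$ by \eqref{small} and \eqref{one}.
This proves the first assertion.

Now let $u$ be a neighbor of $v$.
In the one-dimensional space $H(\emptyset|u)$, the restriction of $c(v)$ is nonzero and that of $c(u)$ is zero.
Thus $c(v)\neq0$ and $c(v)\neq c(u)$.
As every vertex has a neighbor, all colors are nonzero.
In particular $H$ has at least two nonzero elements, so $\dim H=2$.
\end{proof}

The second lemma deals with monochromatic neighborhoods.
Its proof combines the kind of induction used for nerve theorems with a mod $2$ form of the inclusion--exclusion in \cite[Section 2]{CSSS}.

\begin{lemma}\label{key}
If all neighbors of a vertex $v$ have the same color $\alpha$, then $\deg\alpha>\deg c(v)$.
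\end{lemma}

\begin{proof}
Let $k=\deg c(v)$ and $j=\deg\alpha$, and suppose that $j\leq k$.

We first show that, for disjoint $X,Y\subseteq N(v)$ with $Y\neq\emptyset$,
\begin{equation}\label{inj}
H^i(X|Y)\to H^i(\emptyset|Y)\quad\text{is injective for all } i\leq k.
\end{equation}
We use induction on $|X|$, the case $X=\emptyset$ being trivial.
For $w\in N(v)\setminus(X\cup Y)$, the kernel of $H^i(X+w|Y)\to H^i(X|Y)$ is the image of $H^{i-1}(X|Y+w)$, by \eqref{les}.
By induction the latter space embeds in $H^{i-1}(\emptyset|Y+w)$, which is zero by Lemma~\ref{span} because $i-1<k$.
So both maps in $H^i(X+w|Y)\to H^i(X|Y)\to H^i(\emptyset|Y)$ are injective, and \eqref{inj} follows.

Next we show that $\alpha$ lies in the image of $H^j(X|\emptyset)\to H$ for every $X\subseteq N(v)$.
Again this is trivial for $X=\emptyset$.
Suppose that $a\in H^j(X|\emptyset)$ maps to $\alpha$, and let $w\in N(v)\setminus X$.
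The image of $a$ in $H^j(\emptyset|w)$ is the restriction of $\alpha=c(w)$, which is zero.
By \eqref{inj}, the image of $a$ in $H^j(X|w)$ is already zero.
By \eqref{les}, $a$ comes from $H^j(X+w|\emptyset)$, which completes the induction.

Finally, let $n(X)=\dim C(X|\emptyset)$ be the number of independent sets containing $X$.
Since $\alpha\neq 0$, the previous paragraph and \eqref{small} give $\dim H(X|\emptyset)=1$ for every nonempty $X\subseteq N(v)$.
By \eqref{parity}, $n(X)$ is odd for each of these $2^{|N(v)|}-1$ sets, while $n(\emptyset)$ is even because $\dim H=2$.
As $N(v)\neq\emptyset$, the left side of the identity
\[
\sum_{X\subseteq N(v)}n(X)=\sum_{A\in I(G)}2^{|A\cap N(v)|}
\]
is odd.
The right side has the same parity as the number of independent sets disjoint from $N(v)$.
This number is even, since adding or removing $v$ pairs off these sets.
This contradiction proves the lemma.
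\end{proof}

We can now finish the proof of Theorem~\ref{main2}.
Choose a vertex whose color has the largest degree.
By Lemma~\ref{key}, its neighbors do not all have the same color.
So all three nonzero elements of $H$ occur as colors, and hence are homogeneous.
Each is the sum of the other two, so they have the same degree.
Lemma~\ref{key} now shows that {\em every} vertex has neighbors of both colors other than its own.

The last step is a known argument, which appears in \cite[Section 2]{CSSS} and in \cite{ZW}.
Label the colors by $\mathbb{Z}/3\mathbb{Z}$, and direct each edge between colors $i$ and $i+1$ towards its end of color $i+1$.
Every edge receives exactly one direction and every vertex has an outgoing edge, so there is a directed cycle.
A shortest one is induced, since a chord in either direction would give a shorter one.
The color increases by $1$ along each of its edges, so its length is divisible by $3$.
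This contradicts the assumption that $G$ is ternary, and proves Theorems~\ref{main2} and~\ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{CSSS}
M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl.
\newblock Proof of the Kalai--Meshulam conjecture.
\newblock {\em Israel J. Math.}, 238:639--661, 2020.

\bibitem{Eng}
A. Engstr\"om.
\newblock On the topological Kalai--Meshulam conjecture.
\newblock arXiv:2009.11077, 2020.

\bibitem{Gau}
G. Gauthier.
\newblock The structure of graphs with no cycles of length $0$ (mod $3$).
\newblock PhD thesis, Princeton University, 2017.

\bibitem{Hat}
A. Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, 2002.

\bibitem{KM}
G. Kalai.
\newblock When do a few colors suffice?
\newblock Blog post, 2014.
\newblock \url{https://gilkalai.wordpress.com/2014/12/19/when-a-few-colors-suffice}.

\bibitem{Kim}
J. Kim.
\newblock The homotopy type of the independence complex of graphs with no induced cycles of length divisible by $3$.
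\newblock {\em European J. Combin.}, 104:103534, 2022.

\bibitem{Koz}
D. N. Kozlov.
\newblock Complexes of directed trees.
\newblock {\em J. Combin. Theory Ser. A}, 88(1):112--122, 1999.

\bibitem{ZW}
W. Zhang and H. Wu.
\newblock The total Betti number of the independence complex of ternary graphs.
\newblock {\em J. Eur. Math. Soc.}, 27(1):269--278, 2025.
\newblock Numbering as in arXiv:2011.10939.

\end{thebibliography}
\end{document}
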